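# Local Hamiltonian Structures of the Drinfeld–Sokolov Hierarchies in All Affine Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every affine Kac–Moody algebra $X_n^{(r)}$, every vertex of its Dynkin diagram, and every flow of the associated Drinfeld–Sokolov hierarchy other than the translation, we determine all local bivectors preserved by the flow. Infinite series in the dispersion parameter are allowed. For $r=2,3$ these bivectors are the multiples of the known Hamiltonian operator. Hence the twisted hierarchies never admit a local bihamiltonian structure, which answers a question of Dubrovin, Liu and Zhang [*Adv. Math.* **219** (2008), 780–837]. For $r=1$ they form a pencil near a generic point, and the whole pencil has finite order exactly when the vertex is special.

## 1 Introduction

Fix an affine Dynkin diagram of type $X_n^{(r)}$, with vertices $c_0,\dots,c_\ell$ and Coxeter number $h$. Let $\mathfrak g$ be the simple Lie algebra of type $X_n$ and $(\cdot|\cdot)$ its Killing form. We have $n=\ell$ in the untwisted case $r=1$, and $n>\ell$ in the twisted cases $r=2,3$.

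The principal automorphism $\sigma$ of $\mathfrak g$ has order $M=rh$. Denote by $\mathfrak g_i$, $i\in\mathbb Z/M\mathbb Z$, its eigenspace with eigenvalue $\zeta^i$, where $\zeta=\exp(2\pi\sqrt{-1}/M)$. The centerless affine algebra is then $\bigoplus_{i\in\mathbb Z}\mathfrak g_iz^i$. We use the following facts; see [8, Chapters 8 and 14] and [1, Section 5].

- The subalgebra $\mathfrak h=\mathfrak g_0$ is abelian of dimension $\ell$, and its centralizer is a Cartan subalgebra of $\mathfrak g$. So a generic element of $\mathfrak h$ is regular in $\mathfrak g$.
- The Chevalley generators $e_0,\dots,e_\ell$ form a basis of $\mathfrak g_1$. They have distinct $\mathfrak h$-weights and generate $\mathfrak g$.
- The *cyclic element* $C=e_0+\dots+e_\ell$ is regular semisimple. Its centralizer $\mathfrak t=\bigoplus_i\mathfrak t_i$, where $\mathfrak t_i=\mathfrak t\cap\mathfrak g_i$, satisfies $\mathfrak t_0=0$ and $\mathfrak t_1=\mathbb CC$.

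We write $\Delta$ for the root system of $(\mathfrak g,\mathfrak t)$ and $\pi\colon\mathfrak g\to\mathfrak h$ for the orthogonal projection.

Let $\varphi$ be an $\mathfrak h$-valued function of $x$, and put
$$\mathcal L=\partial+\varphi+zC,\qquad \partial=\partial_x .$$
By [1, Section 6], there are unique series $U=\sum_{i\ge1}U_iz^{-i}$ and $H=\sum_{i\ge1}H_iz^{-i}$ such that
$$e^{\operatorname{ad}U}\mathcal L=\partial+zC+H, \tag{1.1}$$
where $U_i$ and $H_i$ are differential polynomials in $\varphi$ with values in $\mathfrak g_{-i}\cap\mathfrak t^\perp$ and $\mathfrak t_{-i}$ respectively.

For $j\ge1$ and $0\ne\Theta\in\mathfrak t_j$, the series $e^{-\operatorname{ad}U}(z^j\Theta)$ is a *resolvent* of $\mathcal L$, that is, it commutes with $\mathcal L$. Let $A$ be its polynomial part in $z$, and $A_0$ the constant term of $A$. The equation
$$\partial_t\varphi=[A,\mathcal L]=-\partial A_0 \tag{1.2}$$
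is called a *flow of degree $j$* of the *modified Drinfeld–Sokolov hierarchy*. The flow of degree $1$ is the translation in $x$. Give $\partial^p\varphi$ the weight $p+1$. Then $A_0$ is a variational derivative, homogeneous of weight $j$. In particular, (1.2) is Hamiltonian with respect to the operator $\partial$.

Choose a vertex $c_m$. Deleting it gives a semisimple subalgebra $\mathfrak l\subset\mathfrak g$ with Cartan subalgebra $\mathfrak h$. Let $d_1,\dots,d_\ell$ be the degrees of its basic invariants. The *Drinfeld–Sokolov (DS) hierarchy* of the pair $(X_n^{(r)},c_m)$ is the image of the flows (1.2) under the *Miura map*
$$u_s=\mu_s(\varphi,\varphi_x,\dots),\qquad s=1,\dots,\ell .$$
Here $\mu_s$ is a differential polynomial of weight $d_s$, and on constant $\varphi$ the $\mu_s$ are basic invariants of the Weyl group of $\mathfrak l$. If $D_\mu$ is the linearization of $\mu$, then
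$$P_2=D_\mu\,\partial\,D_\mu^*$$
has coefficients that are differential polynomials in $u$, and it is a Hamiltonian operator for all the flows.

We call $c_m$ *special* if $r=1$ and $\mathfrak l=\mathfrak g$. The special vertices of an untwisted diagram are the images of $c_0$ under its automorphisms. For a special vertex, the flows are also Hamiltonian with respect to a second differential operator $P_1$, compatible with $P_2$ and not proportional to it. All of this is proved in [1, Section 6].

We adopt the notion of locality of [2, 4], with holomorphic coefficients. For smooth coefficients see Remark 2.10.

**Definition 1.1.** Let $\mathcal U\subset\mathbb C^\ell$ be open and connected, and give $\partial^pu$ the *degree* $p$. A *local operator* on $\mathcal U$ is a formal series
$$P=\sum_{d\ge0}\sum_{s=0}^dP_{d,s}\,\partial^s ,$$
where $P_{d,s}$ is an $\ell\times\ell$ matrix which is holomorphic in $u\in\mathcal U$, polynomial in $u_x,u_{xx},\dots$, and homogeneous of degree $d-s$. It has *finite order* if only finitely many powers of $\partial$ occur. It is *invariant* under a flow with linearization $F$ if
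$$\partial_tP=FP+PF^*. \tag{1.3}$$

Equation (1.3) says that the Lie derivative of the bivector $P$ vanishes. So every Hamiltonian operator of a flow is invariant under it. We assume neither skew-symmetry, nor the Jacobi identity, nor compatibility with $P_2$. Our main result is the following.

**Theorem 1.2.** *Consider any one flow of degree $j>1$ of the DS hierarchy of $(X_n^{(r)},c_m)$, and let $\mathcal P$ be the space of local operators on $\mathcal U$ invariant under it.*

(a) *If $r=2$ or $3$, then $\mathcal P=\mathbb CP_2$.*

(b) *If $r=1$, then $\dim\mathcal P\le2$. Equality holds if $\mathcal U$ is a small neighborhood of $\mu(a)$, where $a\in\mathfrak h$ is regular in $\mathfrak g$. In that case $\mathcal P$ is the pencil of the vertex $c_0$, transported by the Miura maps.*

(c) *The operators of finite order in $\mathcal P$ form the space $\mathbb CP_1\oplus\mathbb CP_2$ if $c_m$ is special, and the space $\mathbb CP_2$ in all other cases.*

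**Corollary 1.3.** *A DS hierarchy associated with a twisted affine Kac–Moody algebra has no local bihamiltonian structure. The same holds for each of its flows of degree greater than one.*

This statement was proposed as an open problem by Dubrovin, Liu and Zhang in [2, Section 9]. It was known for the scalar equations of type $A_2^{(2)}$, by [2, Proposition 9.1] and by the work of Liu, Wu and Zhang [9] on the Sawada–Kotera and Kaup–Kupershmidt equations. It is also noted in [2] that no second structure was given in [1] for the non-special untwisted vertices. Parts (b) and (c) settle that case.

For operators of finite order, the restrictions on the coefficients can be removed.

**Theorem 1.4.** *Let $P$ be a matrix differential operator of finite order whose coefficients are holomorphic functions on a connected open subset of a finite jet space of $u$. If $P$ is invariant under all the flows of the DS hierarchy, then $P$ belongs to the space described in Theorem 1.2(c).*

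The proof attaches to an invariant operator, written in the variable $\varphi$, a rational function $f(z)$. The operator $P-f(z)\partial$ annihilates the $\mathfrak h$-components of the resolvents, to first order around a constant $\varphi$. One resolvent forces $f=\alpha+\beta z^{-M}$. When $n>\ell$, another one forces $\beta=0$.

The paper is arranged as follows. Theorem 1.2 is proved in Section 2. Section 3 illustrates it in low rank. Section 4 contains the proof of Theorem 1.4.

## 2 Invariant operators and resolvents

In this section we fix a flow (1.2) of degree $j>1$, with linearization $F$, and expand around a constant $\varphi=a\in\mathfrak h$. The *symbol* of a local operator is the formal power series obtained by setting $\varphi=a$ and replacing $\partial$ by a variable. The symbol of $F$ is denoted by $\Omega$. We return to the variables $u$ in Section 2.5.

### 2.1 Modes and their frequencies

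Put $L=a+zC$. For $\varphi=a$, equation (1.1) reads $e^{\operatorname{ad}U}L=zC+H$. Hence, if $z$ is transcendental over $\mathbb C$, then $L$ is regular semisimple. The nonzero eigenvalues of $\operatorname{ad}L$ have the expansions $\gamma(C)z+O(z^{-1})$, $\gamma\in\Delta$, so they are transcendental too.

Let $\mathfrak t(z)$ be the centralizer of $L$, over an algebraically closed field containing $z$. For a root $\gamma$ of $\mathfrak t(z)$, let $E_\gamma$ be a root vector and let $\gamma^\sharp\in\mathfrak t(z)$ be the element dual to $\gamma$. By (1.2), the value $A(a;z)$ of $A$ at $\varphi=a$ lies in $\mathfrak t(z)$.

Let $k$ be an indeterminate and $Z$ an algebraic closure of $\mathbb C(k)$. A *mode* is a pair $b=(z,\gamma)$, where $z\in Z\setminus\mathbb C$ and $\gamma$ is a root of $\mathfrak t(z)$ with $\gamma(L)=-k$. Its *amplitude* and *frequency* are
$$\xi_b=\pi E_\gamma,\qquad \omega_b=\gamma\bigl(A(a;z)\bigr).$$
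The operator $N(\kappa)=-(\kappa+\operatorname{ad}a)^{-1}\operatorname{ad}C$ maps $\mathfrak g_i$ to $\mathfrak g_{i+1}$, and
$$\kappa+\operatorname{ad}L=(\kappa+\operatorname{ad}a)\bigl(1-zN(\kappa)\bigr). \tag{2.1}$$
We set $K(\kappa)=N(\kappa)^M|_{\mathfrak h}$. This is a rational matrix function of $\kappa$.

**Lemma 2.1.** (a) *The projection $\pi$ is injective on the kernel of $k+\operatorname{ad}L$. For every mode $b=(z,\gamma)$ we have $\xi_b\ne0$ and $K(k)\xi_b=z^{-M}\xi_b$.*

(b) *The amplitudes span $\mathfrak h\otimes Z$. In particular, $K$ is invertible.*

*Proof.* By (2.1), an element $E$ of the kernel satisfies $E=zN(k)E$. So its component in $\mathfrak g_i$ is $z^iN(k)^i\pi E$, and $\pi E=z^MK(k)\pi E$. This gives (a).

For (b), embed $Z$ in the field of Puiseux series in $k^{-1}$. For $\gamma\in\Delta$, the equation $\gamma(zC+H)=-k$ has a solution $z=-k/\gamma(C)+O(k^{-1})$. It lies in $Z$ because $\det(k+\operatorname{ad}L)=0$. The resulting mode has an amplitude proportional to $\pi E^0_\gamma+O(k^{-1})$, where $E_\gamma^0$ is the root vector for $\mathfrak t$. The vectors $\pi E^0_\gamma$ span $\mathfrak h$, since $\pi(\mathfrak t)=0$. ∎

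**Lemma 2.2.** *There is a nonzero polynomial $\chi$ on $\mathfrak h$ such that, if $\chi(a)\neq0$, no frequency is an affine function of $k$.*

*Proof.* Throughout the proof, $U$, $H$ and $A$ are evaluated at $\varphi=a$. Since $A$ commutes with $L$ and differs from the resolvent by $O(z^{-1})$, we have
$$e^{\operatorname{ad}U}A=z^j\Theta+Y,\qquad Y=\sum_{i\ge1}Y_i(a)z^{-i},\qquad Y_i(a)\in\mathfrak t_{-i}.$$
So for any mode there is $\gamma\in\Delta$ such that, at $z=\infty$,
$$k=-\gamma(C)z+O(z^{-1}),\qquad \omega=\gamma(\Theta)z^j+\gamma(Y_1)z^{-1}+O(z^{-2}).$$
As $j>1$, the frequency can be affine in $k$ only if it is zero, and then $\gamma(Y_1)=0$.

The automorphism $\sigma$ preserves the real span of the coroots in $\mathfrak t$. Hence $\mathfrak t_{-1}$ is spanned by the complex conjugate of $C$, which is regular. It is therefore enough to prove that $\chi=(C|Y_1)$ is not the zero polynomial.

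Let $d_v$ be the derivative with respect to $a$ in the direction $v$, and let $\Pi_0$ be the orthogonal projection onto $\mathfrak t$. If $W(a)$ commutes with $L$, then
$$d_v\bigl(e^{\operatorname{ad}U}W\bigr)=\Pi_0\,e^{\operatorname{ad}U}d_vW .$$
Indeed, the left side is $\mathfrak t$-valued, and it differs from $e^{\operatorname{ad}U}d_vW$ by a commutator with a $\mathfrak t$-valued series.

The terms of degree one in (1.2), with $\varphi_x=v$, give $d_vA_0=d_vA+[A',L]$ for some $A'$. Apply $\Pi_0e^{\operatorname{ad}U}$ and use the last formula for $W=L$ and $W=A$. We obtain
$$d_{v'}H=d_vY,\qquad\text{where } v'=d_vA_0. \tag{2.2}$$
Expanding $(L|L)=(zC+H|zC+H)$ gives $(C|H_1)=\frac12(a|a)$. Moreover, $A_0(a)$ is a gradient and is homogeneous of degree $j$ in $a$. Thus
$$d_v\chi=(a|d_vA_0)=j\,(v|A_0). \tag{2.3}$$

Suppose that $\chi\equiv0$. Then $A_0\equiv0$ by (2.3). By (2.2), $Y$ does not depend on $a$, and so $Y\equiv0$, as one sees at $a=0$. Hence $A$ is conjugate to $z^j\Theta$.

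Take $a$ regular in $\mathfrak g$, and let $z^iB$, with $B\ne0$, be the lowest term of $A$. Then $[a,B]=0$, so $B$ is semisimple. The operators $\operatorname{ad}(z^{-i}A)$ and $z^{j-i}\operatorname{ad}\Theta$ have the same characteristic polynomial. If $i<j$, setting $z=0$ shows that $B$ is nilpotent, which is impossible. So $i=j$, $B=\Theta$ and $[a,\Theta]=0$.

It follows that $\Theta$ commutes with $\mathfrak h$ and with $C$, hence with every $e_i$. Thus $\Theta=0$, a contradiction. ∎

We call $a$ *generic* if it is regular in $\mathfrak g$ and $\chi(a)\ne0$.

### 2.2 Multi-wave backgrounds

Fix $p\ge0$. Let $\mathbb K$ be an algebraic closure of the fraction field of $\mathbb C[[k,k_1,\dots,k_p]]$, and let $\mathbb F$ be the algebraic closure of $\mathbb C((k))$ in $\mathbb K$. We regard $Z$ as a subfield of $\mathbb F$.

For each nonempty $I\subset\{1,\dots,p\}$ take an $\mathfrak h$-valued indeterminate $\varphi_I$, and put $k_I=\sum_{i\in I}k_i$. Let $\mathcal B$ be the commutative $\mathbb K$-algebra generated by the coordinates of the $\varphi_I$, with the following relations: a coordinate of $\varphi_I$ times a coordinate of $\varphi_J$ is zero whenever $I\cap J\neq\varnothing$. This algebra is graded by subsets, $\mathcal B=\bigoplus_I\mathcal B_I$, and the ideal $\mathfrak m=\bigoplus_{I\ne\varnothing}\mathcal B_I$ is nilpotent.

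Let $\partial$ act on $\mathcal B_I$ as multiplication by $k_I$, and substitute
$$\varphi=a+\sum_I\varphi_I .$$
Define $\partial_t\varphi_I$ to be the $\mathcal B_I$-component of $-\partial A_0$. This gives a $\mathbb K$-linear derivation $\partial_t$ which commutes with $\partial$, and (1.2) holds in $\mathcal B$. Moreover,
$$\partial_t\varphi_I\equiv\Omega(k_I)\varphi_I\pmod{\mathfrak m^2}.$$

Finally, let $w\mathcal B$ be the free $\mathcal B$-module with one generator $w$, with $\partial w=kw$. A local operator defined near $a$ acts $\mathbb K$-linearly on $w\mathcal B\otimes\mathfrak h$ through its Taylor expansion at $a$. Indeed, its terms of degree $d$ contribute homogeneous polynomials of degree $d$ in $k,k_1,\dots,k_p$.

**Lemma 2.3.** *Let $a\in\mathfrak h$ be arbitrary and let $b=(z,\gamma)$ be a mode. There is a unique $S_b\in w\mathcal B\otimes\mathfrak g$ with $[\mathcal L,S_b]=0$ and $S_b\equiv wE_\gamma\pmod{\mathfrak m}$. If we set $\partial_tw=\omega_bw$, then $\Psi_b=\pi S_b$ satisfies*
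$$(\partial_t+F^*)\Psi_b=0 .$$

*Proof.* On $w\mathcal B_I\otimes\mathfrak g$, the operator $\mathcal D=\operatorname{ad}\mathcal L$ equals $k+k_I+\operatorname{ad}L$ plus terms that enlarge $I$. The eigenvalues of $\operatorname{ad}L$ lie in $Z$, while $k_I\notin Z$ for $I\ne\varnothing$. So $\mathcal D$ is bijective on $w\mathfrak m\otimes\mathfrak g$. This gives the existence and uniqueness of $S=S_b$.

By (1.2), $\partial_t-\operatorname{ad}A$ commutes with $\mathcal D$. By the definition of $\omega_b$, it maps $S$ into $w\mathfrak m\otimes\mathfrak g$. Therefore $\partial_tS=[A,S]$.

Let $\psi$ be an $\mathfrak h$-valued differential indeterminate, and $\delta A$ the variation of $A$ in the direction $\psi$. Linearizing (1.2) gives $F\psi=[A,\psi]-\mathcal D(\delta A)$. Hence
$$(\partial_tS|\psi)+(S|F\psi)=-(S|\mathcal D\,\delta A)=-\partial(S|\delta A).$$
The claim follows by integration by parts. ∎

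If $P$ is invariant, then (1.3) gives $(\partial_t-F)P=P(\partial_t+F^*)$, and so
$$(\partial_t-F)P\Psi_b=0. \tag{2.4}$$
This applies in particular to $P=\partial$. Taking $p=0$ we get, for every $a$,
$$\Omega(k)\xi_b=\omega_b\xi_b. \tag{2.5}$$
By Lemma 2.1(b), the eigenvalues of $\Omega(k)$ are exactly the frequencies.

For the rest of Sections 2.2–2.4, the point $a$ is generic, and $P$ is a local operator defined near $a$ and invariant under (1.2). Its symbol is denoted by $P(\kappa)$.

**Lemma 2.4.** *Let $b_1,\dots,b_\ell$ be modes whose amplitudes $\xi_1,\dots,\xi_\ell$ form a basis. Define $f_i\in\mathbb F$ by $P(k)\xi_1=k\sum_if_i\xi_i$. Then, for every $p$,*
$$P\Psi_{b_1}=\sum_{i=1}^\ell f_i\,\partial\Psi_{b_i}. \tag{2.6}$$

*Proof.* Set $\partial_tw=\omega_{b_1}w$. Reducing (2.4) modulo $\mathfrak m$ shows that $f_i=0$ unless $\omega_{b_i}=\omega_{b_1}$. Hence both sides of (2.6) are annihilated by $\partial_t-F$. They agree modulo $\mathfrak m$, so it suffices to prove that $\partial_t-F$ is injective on $w\mathfrak m\otimes\mathfrak h$.

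For $q\ge1$, the space $\mathfrak m^q/\mathfrak m^{q+1}$ is a direct sum of copies of $(\mathfrak h^*)^{\otimes q}\otimes\mathbb K$. These are indexed by the collections of disjoint nonempty sets $I_1,\dots,I_q$. Let $I$ be the union of such a collection. On the corresponding summand, the eigenvalues of $\partial_t-F$ have the form
$$\omega_{b_1}(k)+\sum_{s=1}^q\omega^{(s)}(k_{I_s})-\omega^{(0)}(k+k_I),$$
where each $\omega^{(s)}(\kappa)$ is an eigenvalue of $\Omega(\kappa)$.

The elements $k,k_{I_1},\dots,k_{I_q}$ are algebraically independent. If the displayed expression vanished, we could differentiate it with respect to $k$ and $k_{I_1}$ and find that the second derivative of $\omega^{(0)}$ is zero. This contradicts Lemma 2.2. ∎

### 2.3 From modes to resolvents

Take $\varphi=a+\varepsilon v$ with $v\in\mathfrak h$, $\varepsilon^2=0$ and $\partial\varepsilon=\kappa\varepsilon$. Applying $P$ to a constant vector $\eta\in\mathfrak h$, we get
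$$P\eta=P(0)\eta+\varepsilon B_\eta(\kappa)v .$$
This defines $B_\eta(\kappa)\in\operatorname{End}(\mathfrak h)[[\kappa]]$, linear in $\eta$.

Let $z$ be transcendental over $\mathbb C$, and put $G(\kappa)=(\kappa+\operatorname{ad}L)^{-1}$. For $y\in\mathfrak t(z)$, the resolvent of $\mathcal L$ with value $y$ at $\varepsilon=0$ is $y-\varepsilon G(\kappa)[v,y]$. Accordingly we define
$$\Xi_y(\kappa)v=\pi G(\kappa)[v,y].$$

**Lemma 2.5.** *The linear map $y\mapsto\Xi_y$ is injective on $\mathfrak t(z)$.*

*Proof.* Normalize the root vectors by $(E_\gamma|E_{-\gamma})=1$. Then
$$\Xi_y(\kappa)v=-\sum_\gamma\frac{\gamma(y)\,(v|\pi E_{-\gamma})}{\kappa+\gamma(L)}\,\pi E_\gamma .$$
By Lemma 2.1(a), the vectors $\pi E_\gamma$ with a given value of $\gamma(L)$ are linearly independent, and $\pi E_{-\gamma}\ne0$. If $\Xi_y=0$, taking residues in $\kappa$ gives $\gamma(y)=0$ for all $\gamma$. ∎

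The next proposition is the main step.

**Proposition 2.6.** *There is a unique $f\in\mathbb C(z)$ such that*
$$\bigl(P(\kappa)-f(z)\kappa\bigr)\,\Xi_y(\kappa)=B_{\pi y}(\kappa)\qquad\text{for all }y\in\mathfrak t(z). \tag{2.7}$$
*Moreover, $P\Psi_b=f(z)\,\partial\Psi_b$ for every mode $b=(z,\gamma)$ and every $p$.*

*Proof.* **Step 1.** Let $b_1$ be any mode, and complete it to modes $b_i=(z_i,\gamma_i)$ as in Lemma 2.4. Take $p=2$, and specialize (2.6) to
$$\varphi=a+\varepsilon_1v_1+\varepsilon_2v_2,\qquad v_i\in\mathfrak h,\quad \varepsilon_i^2=0,\quad \partial\varepsilon_i=k_i\varepsilon_i .$$
This specialization commutes with $\partial$. Put $s=k+k_1$ and $\kappa=k_2$. For a mode $b=(z,\gamma)$ we have
$$S_b=w\,(E_\gamma+\varepsilon_1S_1+\varepsilon_2S_2+\varepsilon_1\varepsilon_2S_{12}),$$
where
$$S_1=-G(s)[v_1,E_\gamma],\qquad S_2=-G(k+\kappa)[v_2,E_\gamma],$$
$$S_{12}=-G(s+\kappa)\bigl([v_1,S_2]+[v_2,S_1]\bigr).$$

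By the Newton–Puiseux theorem, all the coefficients in (2.6) lie in the fraction field of $\mathbb C[[k^{1/e},s,\kappa]]$ for some $e$. We embed this field in $\mathbb F((\kappa))((s))$ and compare the poles at $s=0$.

The operators $G(k+\kappa)$ and $G(s+\kappa)$ are regular at $s=0$. The operator $G(s)$ has a simple pole, whose residue is the orthogonal projection onto $\mathfrak t(z)$. For $y\in\mathfrak t(z)$ we have $-([v_1,E_\gamma]|y)=\gamma(y)(v_1|\xi_b)$. So the polar part of $\Psi_b$ is
$$s^{-1}(v_1|\xi_b)\,w\varepsilon_1\bigl(\pi\gamma^\sharp-\varepsilon_2\,\Xi_{\gamma^\sharp}(\kappa)v_2\bigr).$$

The action of $P$ involves only power series in $k,s,\kappa$, and $\partial$ acts on $w\varepsilon_1$ as multiplication by $s$. Therefore the coefficient of $s^{-1}w\varepsilon_1\varepsilon_2$ in (2.6) gives
$$(v_1|\xi_1)\Bigl(P(\kappa)\Xi_{\gamma_1^\sharp}-B_{\pi\gamma_1^\sharp}\Bigr)=\kappa\sum_{i=1}^\ell f_i\,(v_1|\xi_i)\,\Xi_{\gamma_i^\sharp},$$
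where $\Xi_{\gamma_i^\sharp}$ is formed with $z=z_i$. Here $v_1$ is arbitrary, the $\xi_i$ are linearly independent, and $\Xi_{\gamma_i^\sharp}\ne0$. We conclude that $f_i=0$ for $i\ne1$, and that
$$P(\kappa)\Xi_{\gamma_1^\sharp}-B_{\pi\gamma_1^\sharp}=f_1\,\kappa\,\Xi_{\gamma_1^\sharp}. \tag{2.8}$$
Comparing a nonzero coefficient of a power of $\kappa$ in (2.8) shows that $f_1\in Z$.

**Step 2.** Now let $z$ be an indeterminate, and work over $\overline{\mathbb C(z)}$. Consider the linear map
$$T(y)=P(\kappa)\Xi_y-B_{\pi y},\qquad y\in\mathfrak t(z).$$
For each root $\gamma$ of $\mathfrak t(z)$, the element $-\gamma(L)$ is transcendental over $\mathbb C$. So there is an isomorphism $\overline{\mathbb C(z)}\to Z$ over $\mathbb C$ which sends it to $k$. This isomorphism turns $(z,\gamma)$ into a mode. By (2.8), there is $f_\gamma\in\overline{\mathbb C(z)}$ with $T(\gamma^\sharp)=f_\gamma\kappa\,\Xi_{\gamma^\sharp}$.

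Suppose that $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are roots. Linearity and Lemma 2.5 give
$$f_\gamma\gamma^\sharp+f_{\gamma'}\gamma'^\sharp=f_{\gamma+\gamma'}(\gamma^\sharp+\gamma'^\sharp),$$
so $f_\gamma=f_{\gamma'}$. Since $\mathfrak g$ is simple, the $f_\gamma$ have a common value $f$ on a system of simple roots. By linearity, (2.7) holds for all $y$.

Taking $y=L$ and using $\Xi_L\ne0$, we see that $f$ is unique and lies in $\mathbb C(z)$. Finally, comparing (2.7) with (2.8) gives $f_1=f(z_1)$. The last assertion now follows from (2.6). ∎

### 2.4 Determination of the function $f$

**Proposition 2.7.** *The map $P\mapsto f$ is linear and injective, and it sends $\partial$ to $1$. There are $\alpha,\beta\in\mathbb C$ such that*
$$f=\alpha+\beta z^{-M},\qquad P(\kappa)=\alpha\kappa+\beta\kappa K(\kappa),\qquad B_a(\kappa)=-\beta\kappa K(\kappa). \tag{2.9}$$
*If $r>1$, then $\beta=0$.*

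*Proof.* Linearity and the value at $\partial$ are clear from (2.7).

Suppose that $f=0$ and $P\neq0$. Let $q\geq0$ be the lowest order that occurs in the Taylor expansion of $P$ in $\varphi-a,\varphi_x,\varphi_{xx},\dots$. Take $p=q$ and $\varphi=a+\sum_{i=1}^q\varepsilon_iv_i$, with notation as in Step 1 above. By the minimality of $q$, the coefficient of $w\varepsilon_1\cdots\varepsilon_q$ in $P\Psi_b$ is $P^{(q)}\xi_b$. Here $P^{(q)}$ is the polarization of the part of $P$ of order $q$, with derivatives replaced by $k_1,\dots,k_q$ and $k$. It is nonzero for suitable $v_i$. But $P\Psi_b=0$ for all modes, and the amplitudes span. This contradiction proves injectivity.

Next take $y=L$ in (2.7), so that $\pi y=a$. We have $G(\kappa)[v,L]=\kappa G(\kappa)v-v$. By (2.1), $\kappa\,\pi G(\kappa)v=(1-z^MK)^{-1}v$ for $v\in\mathfrak h$. Hence
$$\Xi_L=z^MK\,(1-z^MK)^{-1},$$
and (2.7) becomes
$$z^Mf(z)\,\kappa K(\kappa)=z^M\bigl(P(\kappa)+B_a(\kappa)\bigr)K(\kappa)-B_a(\kappa).$$
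The series $K$, $P$ and $B_a$ do not depend on $z$, and $K$ is invertible. Looking at a nonzero Laurent coefficient of an entry of $\kappa K$, we get $z^Mf=\alpha z^M+\beta$. The coefficients of $z^0$ and $z^M$ then give the other two formulas in (2.9).

Finally, let $r>1$. Then $\dim\mathfrak t(z)=n>\ell=\dim\mathfrak h$, so there is $0\neq y\in\mathfrak t(z)$ with $\pi y=0$. By (2.7) and Lemma 2.5,
$$\det\bigl(P(\kappa)-\alpha\kappa-\beta\kappa z^{-M}\bigr)=0 .$$
The left side is a polynomial in $z^{-M}$ over $\mathbb C[[\kappa]]$, in which $z^{-\ell M}$ has the coefficient $(-\beta\kappa)^\ell$. Thus $\beta=0$. ∎

### 2.5 Back to the Drinfeld–Sokolov variables

*Proof of Theorem 1.2.* On constants, $\mu\colon\mathfrak h\to\mathbb C^\ell$ is the quotient map by the Weyl group of $\mathfrak l$. It is surjective, and its Jacobian is nonzero at every point $a$ that is regular in $\mathfrak g$. Near such a point, both the substitution $u=\mu(\varphi)$ and the operator $D_\mu$ can be inverted degree by degree. Hence
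$$P\longmapsto\widetilde P=D_\mu^{-1}P\,(D_\mu^*)^{-1}$$
identifies local operators near $\mu(a)$ with local operators near $a$. It preserves invariance and sends $P_2$ to $\partial$.

Choose a generic $a$ with $\mu(a)\in\mathcal U$. Since $\mathcal U$ is connected, $P\in\mathcal P$ is determined by $\widetilde P$. Proposition 2.7 therefore gives (a) and the inequality in (b).

For $r=1$, the pencil of the vertex $c_0$ gives two independent invariant operators in the variable $\varphi$ near any regular point. The Miura map of $c_m$ carries them to the variables $u$. This completes (b).

Part (c) follows from (a) and (b) if $r>1$ or if $c_m$ is special. So let $r=1$, let $P\in\mathcal P$ have finite order, and suppose that the constant $\beta$ of $\widetilde P$ is nonzero. We must show that $\mathfrak l=\mathfrak g$.

By (2.1), and since $N$ shifts the gradation by one,
$$\det(\kappa+\operatorname{ad}L)=\det(\kappa+\operatorname{ad}a)\,\det\bigl(1-z^MK(\kappa)\bigr).$$
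The leading coefficient of the left side, as a polynomial in $z$, is $\kappa^n\prod_{\gamma\in\Delta}\gamma(C)$. Since $K$ is invertible, it follows that
$$\det K(\kappa)=\frac{c\,\kappa^n}{\det(\kappa+\operatorname{ad}a)},\qquad c\ne0 .$$
As $a$ is regular, this equals $c/\rho(\kappa)$, where $\rho$ is a polynomial of degree $|\Delta|$ with $\rho(0)\ne0$.

Let $J(\kappa)$ be the symbol of $D_\mu$ in an orthonormal basis of $\mathfrak h$. By (2.9), the symbol of $P-\alpha P_2$ at $\mu(a)$ is
$$\beta\kappa\,J(\kappa)K(\kappa)J(-\kappa)^T .$$
It is a polynomial in $\kappa$, because $P$ and $P_2$ have finite order. Taking determinants, we find that $\rho$ divides the nonzero polynomial $\det J(\kappa)\det J(-\kappa)$. The $s$-th row of $J$ has degree at most $d_s-1$, so
$$|\Delta|\le2\sum_{s=1}^\ell(d_s-1).$$
The right side is the number of roots of $\mathfrak l$. Thus $\mathfrak l=\mathfrak g$. ∎

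Corollary 1.3 is immediate from part (a). Since skew-symmetry was not used, the same argument also covers other local tensors.

**Corollary 2.8.** *For a flow of degree $j>1$ of any DS hierarchy, every local recursion operator is a constant, and every invariant local two-form is zero.*

*Proof.* We pass to the variable $\varphi$ near a generic point. If $\partial_t\mathcal R=[F,\mathcal R]$, then $P=\mathcal R\partial$ is invariant and annihilates constants. So $B_a=0$, and (2.9) gives $\beta=0$. Hence $P=\alpha\partial$ and $\mathcal R=\alpha$.

If $\partial_t\mathcal J=-F^*\mathcal J-\mathcal JF$, then $\partial\circ\mathcal J$ is a recursion operator with no term of degree zero. So it vanishes, and $\mathcal J=0$. ∎

**Remark 2.9.** The earlier results [2, 9] rely on reducing a scalar equation to its dispersionless limit by a quasi-Miura transformation, which is not used here. Nonlocal Hamiltonian structures exist in abundance (see, e.g., Enriquez, Orlov and Rubtsov [5]), so locality is essential in Theorem 1.2.

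Several of our tools are classical. The functions $\Psi_b$ are squared eigenfunctions in the sense of [6]. Section 2.2 is a form of the symbolic method [7, 10], and the nonresonance argument in Lemma 2.4 is of the kind introduced by Zakharov and Schulman [13]. Identity (2.3) is a dispersionless counterpart of the relation between matrix resolvents and Hamiltonian densities in [3, Section 4.2].

**Remark 2.10.** Only the Taylor series of $P$ at one generic point was used. Consequently, Theorem 1.2(a) and Corollary 1.3 also hold for coefficients that are smooth on a connected open subset of $\mathbb R^\ell$. Indeed, at each point of a dense open set, $P-\alpha P_2$ vanishes to infinite order for some number $\alpha$. The operator $P_2$ has a nonzero constant coefficient (see the form of $D_\mu$ in Section 4). So $\alpha$ extends to a smooth function with $P=\alpha(u)P_2$, and the vanishing to first order gives $d\alpha=0$.

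## 3 Examples

In this section we write out the objects of Section 2 in three cases. In the first two, $\mathfrak h$ is one-dimensional and we identify its elements with scalars.

### 3.1 The KdV hierarchy

For $A_1^{(1)}$ we have $M=2$ and
$$L=\begin{pmatrix}a&z\\z&-a\end{pmatrix},\qquad K(\kappa)=\frac4{\kappa^2-4a^2}.$$
With $u=\varphi_x+\varphi^2$, the first Hamiltonian operator of KdV becomes, up to a constant factor,
$$\widetilde P_1=-4\,(2\varphi+\partial)^{-1}\,\partial\,(2\varphi-\partial)^{-1}.$$
Its symbol is $\kappa K(\kappa)$. Applying it to the constant $a$ on the background $a+\varepsilon$ gives $B_a=-4\kappa/(\kappa^2-4a^2)$. This agrees with (2.9) for $f=z^{-2}$.

### 3.2 The Sawada–Kotera and Kaup–Kupershmidt hierarchies

For $A_2^{(2)}$ we have $M=6$ and
$$L=\begin{pmatrix}a&0&z\\z&0&0\\0&z&-a\end{pmatrix},\qquad K(\kappa)=\frac{27}{(\kappa^2-a^2)^2(4a^2-\kappa^2)}.$$
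For $a\ne0$ the function $\kappa K(\kappa)$ is an odd power series. So nothing in the linearized equation prevents a second local structure.

The obstruction is the element $y=L^2-\frac13\operatorname{tr}(L^2)$ of $\mathfrak t(z)$. Its first and third diagonal entries are equal, so $\pi y=0$. Then (2.7) reads $P(\kappa)=f(z)\kappa$, and $f$ must be constant. We recover the results of [2, 9], now for every flow of degree greater than one of both hierarchies.

### 3.3 The Hirota–Satsuma hierarchy

This is the DS hierarchy of $(C_2^{(1)},c_1)$; see [12]. Here $\mathfrak l=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ has four roots, while $\mathfrak g$ has eight. By Theorem 1.2, the hierarchy is locally bihamiltonian near a generic point in the sense of formal series. However, its only Hamiltonian operators of finite order are the multiples of $P_2$.

## 4 Operators of finite order with arbitrary coefficients

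In this section we show that invariance under the whole hierarchy forces the coefficients to be polynomial in the jets of $\varphi$. The argument is the standard analysis of formal symmetries [11].

We first recall the linear part of the Miura map. Under its principal $\mathfrak{sl}_2$, the algebra $\mathfrak l$ splits into irreducible modules of dimensions $2d_s-1$, whose zero weight lines span $\mathfrak h$. Modulo infinitesimal gauge transformations, a component of $\varphi$ in the $s$-th line is equivalent to a nonzero multiple of its $(d_s-1)$-th derivative, placed in the lowest weight line. So there are linear coordinates $\varphi_s$ on $\mathfrak h$ with
$$\mu_s=\partial^{d_s-1}\varphi_s+\text{nonlinear terms}.$$
This has two consequences. First, by induction on the weight, the $\partial^pu_s$ with $p\ge0$ and the $\partial^p\varphi_s$ with $p<d_s-1$ form a system of polynomial coordinates on the jets of $\varphi$. Second,
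$$D_\mu=\operatorname{diag}(\partial^{d_s-1})\bigl(1+O(\partial^{-1})\bigr)$$
is invertible as a pseudodifferential operator with polynomial coefficients.

For a flow of degree $j$ we have $F=T\partial^j+F'\partial^{j-1}+\cdots$, where $T$ is constant by homogeneity.

**Lemma 4.1.** *The matrices $T$ of all the flows are diagonal in a common basis of $\mathfrak h$. Any two vectors of this basis have different eigenvalues for some flow of degree $j>1$. For $j=M+1$ and $\Theta=C$, the matrix $T$ is invertible.*

*Proof.* At $a=0$ we have $\Omega(k)=Tk^j$. By (2.5), the vector $\pi E^0_\gamma$, $\gamma\in\Delta$, is an eigenvector of $T$ with eigenvalue $(-1)^j\gamma(\Theta)/\gamma(C)^j$. These vectors span $\mathfrak h$, so we can choose a basis among them. For $j=M+1$ and $\Theta=C$, the eigenvalue is $\pm\gamma(C)^{-M}\neq0$.

Suppose that $\gamma$ and $\gamma'$ give the same eigenvalue for every flow of degree greater than one. The flow of degree $M+1$ gives $\gamma'(C)=\zeta^i\gamma(C)$ for some $i$. Then $\gamma'(\Theta)=\zeta^{ij}\gamma(\Theta)$ for all $j>1$ and $\Theta\in\mathfrak t_j$, that is, $\gamma'=\gamma\circ\sigma^i$. Since $\pi\sigma=\pi$, the vectors $\pi E^0_\gamma$ and $\pi E^0_{\gamma'}$ are proportional. ∎

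*Proof of Theorem 1.4.* Pull $P$ back to a polydisc in a finite jet space of $\varphi$, and form the pseudodifferential operator
$$Q=D_\mu^{-1}P\,(D_\mu^*)^{-1}\partial^{-1}=\sum_{i\le i_0}q_i\,\partial^i .$$
It satisfies $\partial_tQ=[F,Q]$ for every flow. We prove by descending induction that each $q_i$ is a differential polynomial. Assume this for all indices greater than $i$, and use the basis of Lemma 4.1.

The coefficient of $\partial^{i+j}$ shows that $[T,q_i]$ is a differential polynomial, for every flow. By Lemma 4.1, so are the off-diagonal entries of $q_i$.

Now take $j=M+1$ and $\Theta=C$. The coefficient of $\partial^{i+j-1}$ shows that
$$[T,q_{i-1}]+jT\,\partial(q_i)+[F',q_i]$$
is a differential polynomial. The first term has zero diagonal, and the diagonal of the third involves only off-diagonal entries of $q_i$. Since $T$ is invertible, each diagonal entry $g$ of $q_i$ has the property that $\partial g$ is a differential polynomial.

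Such a function $g$ is itself a differential polynomial. Indeed, if $g$ depends on derivatives of order at most $p$, then its partial derivatives with respect to the $\partial^p\varphi_s$ are the partial derivatives of $\partial g$ with respect to the $\partial^{p+1}\varphi_s$. They are therefore polynomial. Subtracting a polynomial from $g$ lowers $p$, and repeating this leaves a constant. The induction is complete.

Thus the pull-back $D_\mu Q\,\partial D_\mu^*$ of $P$ is a differential operator whose coefficients are differential polynomials in $\varphi$. In particular, it is defined near a generic constant $a$, and its symbol there is polynomial. Inverting $D_\mu$ degree by degree, we obtain an invariant local operator $\widetilde P$ near $a$, to which the proof of Theorem 1.2(c) applies. So $P$ agrees with an element of the stated space on an open set, and hence everywhere by analytic continuation. ∎
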